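# An absolute bound for the dimension of generalized crystallographic reflection groups in Lobachevsky spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. V. Nikulin bounded the dimension of a generalized crystallographic reflection group in terms of the dimension of a subspace preserved by symmetries of its fundamental polyhedron. He asked whether an absolute bound exists. We prove that the dimension is at most 112 for groups of every type, arithmetic or not. This follows from a theorem that assumes no symmetry: in dimension at least 113, the points at infinity near which a Coxeter polyhedron has infinite volume never lie in one hyperplane. All computations can be checked by hand.

0\. Introduction

§1. Coxeter polyhedra in Lobachevsky spaces of large dimension

1.1. Klein model and Coxeter polyhedra
1.2. Gram graphs
1.3. Walls close to a point
1.4. Inscribed balls
1.5. A set without extreme points
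1.6. The proof of Theorem 1

§2. Discrete reflection groups in Lobachevsky spaces

## 0. Introduction

By the work of Nikulin [12], Vinberg [16], Khovanskii [9] and Prokhorov [14], a Lobachevsky space $\mathcal L$ containing a Coxeter polyhedron of finite volume has dimension less than 996. Recently Guo and Zheng [6] obtained $\dim\mathcal L\le81$, and Kolpakov [10] obtained $\dim\mathcal L\le57$.

In [13] Nikulin treated a wider class of groups. Let $G$ be a discrete group of motions of $\mathcal L$ of finite covolume, and let $W$ be the subgroup generated by its reflections. Let $\mathcal M$ be a fundamental polyhedron of $W$ and $A$ its stabilizer in $G$, so that $G=W\rtimes A$. One calls $G$ a *generalized crystallographic reflection group* if a subgroup of finite index in $A$ preserves a proper non-empty subspace $\mathcal T$ of $\mathcal L$. A point at infinity is allowed as $\mathcal T$. Theorem 2.3 and Remark 2.5 of [13] give

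(a) $\dim\mathcal L<996$ if $\mathcal T$ is a finite point (elliptic type);

(b) $\dim\mathcal L<997$ if $\mathcal T$ is a point at infinity (parabolic type);

(c) $\dim\mathcal L<996+\dim\mathcal T$ if $\dim\mathcal T>0$ (hyperbolic type).

Remark 2.4 of [13] asks whether the term $\dim\mathcal T$ can be removed. It arises because the diagram method is applied to a face of finite volume, and such a face is found only in codimension up to $\dim\mathcal T$. Better constants in that method would leave the term in place. For automorphism groups of integral hyperbolic lattices, boundedness of the dimension is contained in the finiteness theorem [5, Theorem 1.5.3]; see also [4]. We answer the question for arbitrary groups, with an explicit constant.

**Theorem 2.2.** *If $G$ is a generalized crystallographic reflection group in $\mathcal L$, of any of the three types, then $\dim\mathcal L\le112$.*

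Cases (b) and (c) are the new ones. In case (a) the bound of [10] is smaller than ours.

The theorem follows from a statement about all Coxeter polyhedra, which may have infinite volume and infinitely many faces. Let $\Lambda(\mathcal M)$ be the set of points at infinity all of whose neighborhoods meet $\mathcal M$ in a set of infinite volume.

**Theorem 1.** *Let $\mathcal M$ be a Coxeter polyhedron in $\mathcal L$, and let $\dim\mathcal L\ge113$. Then*

(a) *$\mathcal M$ contains a ball of radius greater than $0.31$;*

(b) *the center of every ball of radius $0.31$ contained in $\mathcal M$ lies in the convex hull of $\Lambda(\mathcal M)$.*

*In particular, $\Lambda(\mathcal M)$ is not contained in the closure of a hyperplane.*

The proof does not count faces. In Sect. 1.3 we show that at most $2\dim\mathcal L-2$ walls pass close to an interior point of $\mathcal M$. In Sect. 1.4 we prove (a) by studying the walls that touch a largest inscribed ball. In Sect. 1.5 we construct a closed set inside $\mathcal M$ that stays away from the walls and has no extreme points. The extreme points of the convex hull of its closure must then lie in $\Lambda(\mathcal M)$, which gives (b).

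Several ingredients come from elsewhere. The fact that two hyperbolic sets of vectors cannot be orthogonal underlies the diagram method [16], [13]. Combining it with a bound on valencies to count vectors, as in Lemma 1.3.2, is a device from the theory of equiangular lines [8], [3]. In Sect. 1.5 we freeze the tight constraints and choose a direction using the trace of the Hessian of a potential; this idea comes from discrepancy theory [11], [1]. A different extremal argument, at a farthest vertex, is used for compact polyhedra in [10].

## §1. Coxeter polyhedra in Lobachevsky spaces of large dimension

### 1.1. Klein model and Coxeter polyhedra

We keep the signs of [13]. Let $\Phi$ be a real vector space with a symmetric bilinear form of signature $(1,n)$, $n\ge2$. We identify $\mathcal L$ with one sheet of the hyperboloid $x^2=1$. Passing to rays gives the Klein model. There $\overline{\mathcal L}=\mathcal L\cup\mathcal L_\infty$ is a closed ball and geodesics are straight segments.

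For $x\in\mathcal L$ the space $x^\perp$ is negative definite. Hence

$$\beta^2\le(\beta\cdot x)^2\qquad\text{for all }\beta\in\Phi.\tag{1}$$

The geodesics through $x$ are

$$x(\tau)=x\cosh\tau+z\sinh\tau,\qquad z\in x^\perp,\quad z^2=-1.\tag{2}$$

A subset of $\Phi$ is a *Coxeter set* if all its elements have square $-2$ and the product of any two distinct elements lies in the closed set

$$\{2\cos(\pi/k)\mid k=2,3,\dots\}\cup[2,\infty).$$

Such a product is $0$, or $1$, or at least $\sqrt2$.

A *Coxeter polyhedron* is a set with non-empty interior of the form

$$\mathcal M=\{x\in\mathcal L\mid \delta\cdot x\ge0\text{ for all }\delta\in P(\mathcal M)\},$$

where $P(\mathcal M)$ is a Coxeter set, possibly empty or infinite. Fundamental polyhedra of discrete reflection groups have this form [17]. The hyperplanes $\mathcal H_\delta=\delta^\perp\cap\mathcal L$, $\delta\in P(\mathcal M)$, are the *walls*. For $x\in\mathcal M$, the distance $\rho$ to a wall is given by

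$$\delta\cdot x=\sqrt2\,\sinh\rho(x,\mathcal H_\delta).\tag{3}$$

For fixed $x$ and $R$, the set $\{\delta\mid\delta^2=-2,\ 0\le\delta\cdot x\le R\}$ is compact, and two sufficiently close elements of it have negative product. So its Coxeter subsets have bounded cardinality. In particular, the family of walls is locally finite.

### 1.2. Gram graphs

Let $I=\{\delta_i\}$ be a finite Coxeter set. In its *Gram graph*, distinct vertices $i,j$ are joined by an edge of weight $a_{ij}=\delta_i\cdot\delta_j$ when this number is positive. Put

$$d_i=\sum_{j\ne i}a_{ij},\qquad D_i=\sum_{j\ne i}a_{ij}^2.$$

The vertex $i$ has at most $d_i$ neighbors, and $d_i\le D_i$.

A subset is *elliptic* if its Gram matrix is negative definite. It is *hyperbolic* if its span contains a vector of positive square. A minimal hyperbolic subset is called *Lanner*.

A Lanner subset has connected graph, since one component of a hyperbolic set is hyperbolic. It is also linearly independent, since a basis of its span chosen from it is hyperbolic.

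We use three classical facts.

**(F1)** A connected subset that is neither elliptic nor hyperbolic has a Gram matrix of corank one, whose kernel is spanned by a vector with positive coordinates [7, §2.6].

**(F2)** A Lanner subset has at most 10 elements. If some weight exceeds 2, it has two elements. Otherwise this is the classification of hyperbolic Coxeter simplices of finite volume [7, §§6.8–6.9].

**(F3)** From the graph of a non-elliptic subset one can obtain, by deleting vertices and edges and lowering weights, either a connected affine Coxeter graph or a path with Coxeter labels $3,5,3$ or $3,3,3,5$ [7, §§2.5, 2.7]. Here the label $k$ means the weight $2\cos(\pi/k)$.

### 1.3. Walls close to a point

**Lemma 1.3.1.** *Let $I$ be a finite Coxeter set and let $x\in\mathcal L$. Suppose that $0\le\delta_i\cdot x\le\theta<1/2$ for all $i$. Then*

$$D_i\le\frac{4+2\theta^2}{1-4\theta^2}\qquad\text{for all }i.$$

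*Proof.* Put $D=D_i$. For $s\ge0$ consider $\beta=s\delta_i+\sum_{j\ne i}a_{ij}\delta_j$. Products of distinct elements of $I$ are non-negative, so

$$\beta^2\ge-2s^2+2sD-2D.$$

Also $0\le\beta\cdot x\le\theta(s+D)$. By (1),

$$2sD(1-\theta^2)-(2+\theta^2)s^2-\theta^2D^2\le2D.$$

For $s=D(1-\theta^2)/(2+\theta^2)$, the left side equals $D^2(1-4\theta^2)/(2+\theta^2)$. ∎

**Lemma 1.3.2.** *Let $n\ge113$. Let $I$ be a Coxeter set and $x\in\mathcal L$ a point with $0<\delta\cdot x\le4/9$ for all $\delta\in I$. Then $\#I\le2(n-1)$.*

*Proof.* The set $I$ is finite by Sect. 1.1. If it is elliptic, then $\#I\le n$.

Suppose it is neither elliptic nor hyperbolic. By (F1), a positive combination of the elements of some component is isotropic and orthogonal to $I$. This vector is non-zero, since its product with $x$ is positive. Hence the Gram matrix of $I$ has rank at most $n-1$. By (F1), the cardinality of each component is at most twice the rank of its Gram matrix. Thus $\#I\le2(n-1)$.

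Now let $I$ be hyperbolic. Lemma 1.3.1 gives $D_i\le356/17<21$, so every vertex has at most 20 neighbors. We choose a Lanner subset $L$ as follows, and let $N$ be the set of vertices outside $L$ joined to $L$.

If some vertex $\delta_0$ has five neighbors $\delta_1,\dots,\delta_5$, then $(2\delta_0+\delta_1+\dots+\delta_5)^2\ge2$. We choose $L$ among these six vectors. As $L$ is connected,

$$\#N\le20\,\#L-2(\#L-1)\le110.$$

Otherwise all valencies are at most 4, and we take any Lanner subset. By (F2), $\#N\le2\,\#L+2\le22$.

The set $S=I\setminus(L\cup N)$ lies in the negative definite space $L^\perp$, which has dimension $n+1-\#L$. We claim that $S$ is linearly independent. Write a linear relation as an equality of two positive combinations with disjoint supports. Their common value has non-negative square, so it is zero. Taking the product with $x$ shows that both supports are empty.

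Therefore $\#I\le n+1+\#N\le n+111\le2(n-1)$. ∎

### 1.4. Inscribed balls

**Lemma 1.4.1.** *Let positive numbers $g_i$ with $\max g_i=1$ be attached to the vertices of a finite connected graph $S$. Suppose that, for every $i$, the sum of the $g_j$ over the neighbors of $i$ is at most $2g_i$. Then $\sum g_i\ge\#S/2$.*

*Proof.* We may replace the graph by a spanning tree. The function $g$ is concave along every path, and $g_j\ge g_i/2$ for adjacent $i,j$.

If $i$ has at least three neighbors, each neighbor $j$ satisfies $g_j\le2g_i-g_i/2-g_i/2=g_i$. By concavity, $g_i$ is then the maximum of $g$. Thus the vertices with $g=1$ form a subtree containing all branch vertices.

The other vertices form pendant paths $v_1,\dots,v_l$, each attached to a vertex $v_0$ of this subtree. The sequence $g(v_0),\dots,g(v_l),0$ is concave. Hence $g(v_k)\ge1-k/(l+1)$, and the sum over $v_1,\dots,v_l$ is at least $l/2$. ∎

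**Lemma 1.4.2.** *Let $I$ be a finite Coxeter set with $D_i<9/2$ for all $i$. Suppose that a vector $\beta=\sum c_i\delta_i$ with all $c_i>0$ satisfies $\beta\cdot\delta_i=1$ for all $i$. Then $\#I\le96$.*

*Proof.* We may assume $I\ne\emptyset$. A *marking* of a non-empty connected subset $L\subset I$ is a family of numbers $m_i\ge1$, $i\in L$, such that $\eta=\sum_{i\in L}m_i\delta_i$ satisfies $\eta\cdot\delta_i\ge0$ for $i\in L$. Put $h=\sum m_i$. We first show that a marking bounds the size of $I$.

Let $N$ be the set of vertices outside $L$ joined to $L$, and let $S=I\setminus(L\cup N)$. For $j\in N$ put $k_j=\eta\cdot\delta_j\ge1$. Computing $\eta\cdot\beta$ in two ways gives

$$h\ge\sum_{j\in N}c_jk_j.\tag{4}$$

We have $\eta^2\ge0$, and $\eta\ne0$ because $\eta\cdot\beta=h$. Since $S\subset\eta^\perp$, the set $S$ is not hyperbolic.

Let $S'$ be a component of $S$. Its weighted adjacency matrix has a positive Perron eigenvector $(g_i)$ with eigenvalue at most 2. Normalize it by $\max g_i=1$. Then Lemma 1.4.1 applies, and $\gamma=\sum_{i\in S'}g_i\delta_i$ has non-positive product with every element of $I\setminus N$. Therefore

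$$\frac{\#S'}2\le\sum_{i\in S'}g_i=\gamma\cdot\beta\le\sum_{j\in N}c_j\sum_{i\in S'}a_{ij}.$$

Each $j\in N$ is joined to $L$, so $\sum_{i\in S}a_{ij}\le d_j-1$. Summing over the components and using (4), we get

$$\#S\le2\sum_{j\in N}c_j(d_j-1)\le2h\max_{j\in N}\frac{d_j-1}{k_j},\tag{5}$$

where the maximum is $0$ if $N$ is empty. It remains to choose a marking.

*Case 1: $D_i\ge4$ for some $i$.* Let $L$ consist of $i$ and its neighbors. The numbers $m_i=2$, $m_j=a_{ij}$ form a marking with $h=2+d_i<13/2$. All valencies are at most 4, so $\#(L\cup N)\le17$. By (5), $\#S<13\cdot7/2$. Hence $\#I\le62$.

*Case 2: $D_i<4$ for all $i$.* Each vertex has at most three neighbors, and if it has three, all three weights equal 1. With at most two neighbors, $d_i\le\sqrt{2D_i}<3$. So $d_i\le3$ for all $i$, and $\#N\le\#L+2$ for every connected $L$. By (5), every marking gives

$$\#I\le2\,\#L+2+2h\max_{j\in N}\frac{d_j-1}{k_j}\le2\,\#L+2+4h.\tag{6}$$

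In particular, a marking with $\#L\le11$ and $h\le18$ proves the lemma.

Since $\beta^2=\sum c_i>0$, the set $I$ contains a Lanner subset. By (F2) and (F3), it contains one of the graphs below, with at most 10 vertices, possibly with additional edges or larger weights. The listed markings remain markings after such changes. For $\widetilde B_k$ and $\widetilde D_k$, the marks 1 are on the leaves of the forks.

| Graph | Marks | $h$ |
|---|---|---|
| $\widetilde A_k$ | $1,\dots,1$ | $\le10$ |
| $\widetilde B_k$ | $1,1,2,\dots,2,\sqrt2$ | $\le16+\sqrt2$ |
| $\widetilde C_k$ | $1,\sqrt2,\dots,\sqrt2,1$ | $\le2+8\sqrt2$ |
| $\widetilde D_k$ | $1,1,2,\dots,2,1,1$ | $\le16$ |
| $\widetilde F_4$ | $1,2,3,2\sqrt2,\sqrt2$ | $6+3\sqrt2$ |
| $\widetilde G_2$ | $1,2,\sqrt3$ | $3+\sqrt3$ |
| path $3,5,3$ | $1,2,2,1$ | $6$ |
| path $3,3,3,5$ | $1,2,3,4,1+\sqrt5$ | $11+\sqrt5$ |
| $\widetilde E_6,\widetilde E_7,\widetilde E_8$ | coefficients of the null root | $12,\ 18,\ 30$ |

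Only $\widetilde E_8$ has $h>18$. In this case, if $d_j-1\le k_j$ for all $j\in N$, the first inequality of (6) gives $\#I\le80$.

Otherwise $k_j<d_j-1\le2$ for some $j\in N$. Then the only vertex of $L$ joined to $j$ is the end of the long arm, which is the unique vertex of mark 1. This edge has weight $k_j$. The other edges at $j$ go outside $L$, and their weights have sum $d_j-k_j>1$. So there are two of them, or there is one of weight at least $\sqrt2$.

Take the branch vertex of $L$, its two neighbors on the short arms, the long arm, the vertex $j$, and the other neighbors of $j$. They carry a graph $\widetilde D_{10}$ with 11 vertices and $h=18$, or a graph $\widetilde B_9$ with $h=16+\sqrt2$. Now (6) gives $\#I\le96$. ∎

**Proposition 1.4.3.** *If $n\ge100$, every Coxeter polyhedron $\mathcal M\subset\mathcal L$ contains a point $x$ with $\delta\cdot x>1/\sqrt5$ for all $\delta\in P(\mathcal M)$.*

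*Proof.* We may assume $P(\mathcal M)\ne\emptyset$. Put

$$\theta=\sup_{x\in\mathcal M}\ \min_{\delta\in P(\mathcal M)}\delta\cdot x>0,$$

and suppose that $\theta\le1/\sqrt5$.

The supremum need not be attained, so we pass to a limit. Take a maximizing sequence and move its points to one point $o$ by motions of $\mathcal L$. Let $\mathcal M_k$ be the images of $\mathcal M$, and put

$$P_k=\{\delta\in P(\mathcal M_k)\mid\delta\cdot o\le1\}.$$

By Sect. 1.1, a subsequence of the $P_k$ converges to a finite Coxeter set $P$ with $\min_{\delta\in P}\delta\cdot o=\theta$.

By (3), there is a neighborhood $O$ of $o$ such that $\delta^2=-2$ and $\delta\cdot o>1$ imply $\delta\cdot x>1/2$ on $O$. For $x\in O$, some $\delta\in P(\mathcal M_k)$ satisfies $\delta\cdot x\le\theta<1/2$, and this $\delta$ must belong to $P_k$. In the limit,

$$\min_{\delta\in P}\delta\cdot x\le\theta\qquad\text{for all }x\in O.\tag{7}$$

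Let $I=\{\delta_i\in P\mid\delta_i\cdot o=\theta\}$. Suppose that $z\in o^\perp$, $z^2=-1$, and $\delta_i\cdot z\ge0$ for all $i$. Then $o\cosh\tau+z\sinh\tau$ violates (7) for small $\tau>0$. So no such $z$ exists, and $0$ is an interior point of the convex hull of the vectors $\delta_i-\theta o$ in $o^\perp$.

It follows that $\#I\ge n+1\ge101$ and that $\sum c_i(\delta_i-\theta o)=0$ for some $c_i>0$. Normalize by $\sum c_i=\theta^{-2}$. Then $\beta=\sum c_i\delta_i=o/\theta$ satisfies $\beta\cdot\delta_i=1$ for all $i$. Summing these equalities and applying Lemma 1.3.1, we obtain

$$\#I=\sum_ic_i(d_i-2)\le\frac{2+10\theta^2}{\theta^2(1-4\theta^2)}.$$

The right side is at most 100 exactly when $(40\theta^2-1)(5\theta^2-1)\le0$. As $\#I\ge101$ and $\theta^2\le1/5$, we must have $\theta^2<1/40$. Lemma 1.3.1 then gives $D_i<9/2$, and Lemma 1.4.2 gives $\#I\le96$. This is a contradiction. ∎

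### 1.5. A set without extreme points

For $0\le t\le3/5$ put

$$\varphi(t)=5t^2+10t^3+15t^4-19t^5,$$

$$\psi(t)=(1-t)\varphi'(t),\qquad w(t)=\Bigl(\frac{81}8+(1-t)^2\Bigr)\varphi''(t).$$

All decimals in this section are exact. We have

$$\varphi_0:=\varphi(3/5)=4.42656,\qquad\psi_0:=\psi(3/5)=6.9792.$$

**Lemma 1.5.1.** *On $[0,3/5]$ the functions $\varphi,\varphi',\varphi''$ are non-negative, and*

$$\psi\ge\frac{\psi_0}{\varphi_0}\,\varphi,\qquad w\le111.25+70\psi-68\varphi.\tag{8}$$

*Proof.* On this interval

$$\varphi''=10+60t+180t^2-380t^3\ge10+60t-48t^2>0.$$

Since $\varphi(0)=\varphi'(0)=0$, the first assertion follows.

Write $\varphi=t^2q$ with $q=5+10t+15t^2-19t^3\ge5$. Then $t^2q''=30t^2-114t^3<10\le2q$. Hence for $t>0$

$$(\log\varphi)''\le-\frac2{t^2}+\frac{q''}q<0.$$

So $\varphi'/\varphi$ decreases, and so does $\psi/\varphi$. This gives the first inequality in (8).

For the second, expand:

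$$\psi=10t+20t^2+30t^3-155t^4+95t^5,$$

$$w=111.25+647.5t+1892.5t^2-4527.5t^3+940t^4-380t^5.$$

Thus $111.25+70\psi-68\varphi-w=tQ(t)$, where

$$\begin{aligned}Q(t)&=52.5-832.5t+5947.5t^2-12810t^3+8322t^4\\&=4(3-5t)(3-4t)(1-10t)^2+16.5-4.5t+t^2(107.5-410t+322t^2).\end{aligned}$$

The first product is non-negative on $[0,3/5]$. The last quadratic is greater than $-24$ everywhere. Hence $Q\ge16.5-2.7-8.64>0$. ∎

Extend $\varphi$ by zero to $t<0$; the extension is of class $C^1$. Let $\mathcal M$ be a Coxeter polyhedron and put $\nu=n-1$. For $\delta\in P(\mathcal M)$ put

$$t_\delta(x)=1-\tfrac94\,\delta\cdot x.$$

On the closed set where all $t_\delta\le3/5$, the sum

$$U(x)=\sum_{\delta\in P(\mathcal M)}\varphi(t_\delta(x))$$

is locally finite. Define

$$\Omega=\Bigl\{x\in\mathcal L\ \Bigm|\ t_\delta(x)\le\tfrac35\text{ for all }\delta\in P(\mathcal M),\quad U(x)\le\tfrac38\,\nu\varphi_0\Bigr\}.$$

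This is a closed subset of $\mathcal M$, and

$$\{x\mid\delta\cdot x\ge\tfrac49\text{ for all }\delta\}\ \subset\ \Omega\ \subset\ \{x\mid\delta\cdot x\ge\tfrac8{45}\text{ for all }\delta\}.\tag{9}$$

**Proposition 1.5.2.** *If $n\ge113$, every point of $\Omega$ is the midpoint of a geodesic segment of positive length contained in $\Omega$.*

*Proof.* Fix $x\in\Omega$ and write $t_\delta=t_\delta(x)$. Put

$$J=\{\delta\mid t_\delta=3/5\},\qquad B=\{\delta\mid0\le t_\delta<3/5\},$$

and define $p$ by $\#J=p\nu$. The bound on $U$ gives $p\le3/8$. Lemma 1.3.2 gives $\#B\le(2-p)\nu$.

Consider a geodesic (2) with $z$ orthogonal to $J$. For $\delta\in J$ we have $t_\delta(x(\tau))=1-\frac25\cosh\tau\le\frac35$. By local finiteness, all the inequalities $t_\delta(x(\tau))\le3/5$ then hold for small $|\tau|$. If $U(x)<\frac38\nu\varphi_0$, any such $z$ will do, and one exists because $\#J<n$.

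Assume now that $U(x)=\frac38\nu\varphi_0$, that is,

$$\sum_{\delta\in B}\varphi(t_\delta)=\bigl(\tfrac38-p\bigr)\nu\varphi_0.\tag{10}$$

Let $V\subset x^\perp$ be the subspace orthogonal to $J$ and to the vector $\sum_{\delta\in B}\varphi'(t_\delta)\delta$. Then

$$\dim V\ge n-\#J-1=(1-p)\nu\ge112(1-p).$$

At $\tau=0$, the function $t_\delta(x(\tau))$ has first derivative $-\frac94\delta\cdot z$ and second derivative $-(1-t_\delta)$. Consequently, for $z\in V$ with $z^2=-1$,

$$U(x(\tau))\le U(x)+\frac{\tau^2}2\bigl(H(z)-\sigma\bigr)+O(|\tau|^3),\tag{11}$$

where

$$H(z)=\frac{81}{16}\sum_{\delta\in B}\varphi''(t_\delta)(\delta\cdot z)^2,\qquad\sigma=p\nu\psi_0+\sum_{\delta\in B}\psi(t_\delta)\ge0.$$

For terms with $t_\delta=0$, we use the right derivative $\varphi''(0)=10$ and the estimate $\varphi(t)\le5t^2+O(|t|^3)$, valid for both signs of $t$. By (11), it suffices to find $z\in V$ with $z^2=-1$ and $H(z)<\sigma$.

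Give $x^\perp$ the Euclidean form $-z^2$. The quadratic form $(\delta\cdot z)^2$ has trace $2+(\delta\cdot x)^2$ on $x^\perp$, and at most this trace on $V$. Since $\delta\cdot x=\frac49(1-t_\delta)$, we get

$$\operatorname{tr}(H|_V)\le\sum_{\delta\in B}w(t_\delta).$$

The second inequality of (8), together with (10), gives

$$\operatorname{tr}(H|_V)\le111.25(2-p)\nu+70\sum_{\delta\in B}\psi(t_\delta)-68\bigl(\tfrac38-p\bigr)\nu\varphi_0.$$

The first inequality of (8), together with (10), gives

$$\sum_{\delta\in B}\psi(t_\delta)\ge\bigl(\tfrac38-p\bigr)\nu\psi_0.$$

Finally, $112(1-p)-70=112(\frac38-p)\ge0$. Combining these estimates, we obtain

$$\begin{aligned}\frac{\sigma\dim V-\operatorname{tr}(H|_V)}\nu&\ge112\psi_0\Bigl(p(1-p)+\bigl(\tfrac38-p\bigr)^2\Bigr)+68\varphi_0\bigl(\tfrac38-p\bigr)-111.25(2-p)\\&=\psi_0(15.75+28p)+\varphi_0(25.5-68p)-111.25(2-p)\\&=0.29968+5.66152\,p>0.\end{aligned}$$

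So the least eigenvalue of $H|_V$ is smaller than $\sigma$. Take for $z$ a corresponding unit eigenvector. By (11), $x(\tau)\in\Omega$ for all small $|\tau|$. ∎

### 1.6. The proof of Theorem 1

We have

$$\tfrac49<\sqrt2\sinh0.31=0.4454\ldots<\tfrac1{\sqrt5}.$$

So (a) follows from Proposition 1.4.3 and (3). By (9), the center of every ball of radius $0.31$ in $\mathcal M$ lies in $\Omega$. To prove (b), we show that $\Omega$ lies in the convex hull of $\Lambda(\mathcal M)$.

Work in the Klein model. Let $\overline\Omega$ be the closure of $\Omega$ in $\overline{\mathcal L}$, and let $K$ be its convex hull. The set $K$ is compact, so it is the convex hull of its extreme points. These points belong to $\overline\Omega$. By Proposition 1.5.2, none of them belongs to $\Omega$. As $\Omega$ is closed in $\mathcal L$, they all lie in $\overline\Omega\cap\mathcal L_\infty$.

By (9) and (3), the points of $\Omega$ are centers of balls of a fixed positive radius contained in $\mathcal M$. Every neighborhood of a point of $\overline\Omega\cap\mathcal L_\infty$ contains infinitely many disjoint balls of this kind. Thus $\overline\Omega\cap\mathcal L_\infty\subset\Lambda(\mathcal M)$, which proves (b).

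By (a) and (b), the convex hull of $\Lambda(\mathcal M)$ has non-empty interior. This gives the last assertion. ∎

The three classes of polyhedra introduced in [13, Sect. 1.2] have the following properties, which are all that we need.

- An *elliptic* polyhedron has finite volume.
- A polyhedron *parabolic* relative to $\xi\in\mathcal L_\infty$ has finite volume inside each cone with vertex $\xi$ over a compact polyhedron of a horosphere centered at $\xi$.
- A polyhedron *hyperbolic* relative to a proper subspace $\mathcal T$ has finite volume inside each orthogonal cylinder over a compact polyhedron of $\mathcal T$.

**Corollary 1.6.1.** *If a Coxeter polyhedron $\mathcal M\subset\mathcal L$ is elliptic, parabolic or hyperbolic, then $\dim\mathcal L\le112$.*

*Proof.* In the elliptic case $\Lambda(\mathcal M)$ is empty. In the parabolic case, every point at infinity other than $\xi$ has a neighborhood whose finite points lie in one of the cones. Hence $\Lambda(\mathcal M)\subset\{\xi\}$. In the hyperbolic case, orthogonal projection onto $\mathcal T$ extends continuously to the points at infinity outside $\overline{\mathcal T}$. Each of them therefore has a neighborhood whose finite points lie in one of the cylinders. Hence $\Lambda(\mathcal M)\subset\overline{\mathcal T}$.

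In all three cases $\Lambda(\mathcal M)$ lies in the closure of a hyperplane, and Theorem 1 applies. ∎

## §2. Discrete reflection groups in Lobachevsky spaces

Let $G=W\rtimes A$ and $\mathcal M$ be as in the Introduction. We use the following standard facts about a discrete group of motions [15, Ch. 12]. Its limit set is the set of accumulation points in $\mathcal L_\infty$ of the orbit of any point of $\mathcal L$. This set does not change on passing to a subgroup of finite index. The group acts properly discontinuously on its complement in $\overline{\mathcal L}$. If the group fixes a point at infinity, its limit set has at most two points.

**Proposition 2.1.** *Let $G$ be any discrete group of finite covolume in $\mathcal L$, and let $\dim\mathcal L\ge113$. Then the limit set of $A$ is not contained in the closure of a hyperplane. Its convex hull contains the center of every ball of radius $0.31$ in $\mathcal M$.*

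*Proof.* By Theorem 1, it suffices to show that $\Lambda(\mathcal M)$ lies in the limit set of $A$. A point of $\mathcal L_\infty$ outside the limit set has a neighborhood $O$ such that $aO\cap O\ne\emptyset$ for only finitely many $a\in A$, say $k$ of them. The projection $\mathcal M\cap O\to\mathcal M/A$ is then at most $k$-to-one. Hence

$$\operatorname{vol}(\mathcal M\cap O)\le k\operatorname{vol}(\mathcal M/A)=k\operatorname{vol}(\mathcal L/G)<\infty,$$

and the point does not belong to $\Lambda(\mathcal M)$. ∎

**Theorem 2.2.** *If $G$ is a generalized crystallographic reflection group in $\mathcal L$, of any of the three types, then $\dim\mathcal L\le112$.*

*Proof.* Suppose that $\dim\mathcal L\ge113$, and let $A'\subset A$ be a subgroup of finite index preserving $\mathcal T$. The groups $A$ and $A'$ have the same limit set. If $\mathcal T$ contains a finite point, the $A'$-orbit of that point lies in $\mathcal T$, so the limit set lies in $\overline{\mathcal T}$. If $\mathcal T$ is a point at infinity, the limit set has at most two points. In both cases it lies in the closure of a hyperplane, contrary to Proposition 2.1. ∎

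**Remark 2.3.** We have not determined the best constant. By Conway [2], the group of the even unimodular lattice of signature $(1,25)$ is of parabolic type. So the largest possible dimension in Theorem 2.2, and in Corollary 1.6.1, lies between 25 and 112. We do not know whether it equals 25.
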